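\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=5.5in,textheight=8.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}

\title{An elementary construction of odd type\\ generalized complex structures on $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Nie that, on a compact orientable $4$-manifold, odd type generalized complex structures exist exactly when transversely holomorphic $2$-foliations do. The structure is written down in foliated charts, using cutoff functions whose Euclidean Laplacians add up to zero. Bihermitian geometry, Gauduchon metrics and global elliptic theory are not needed.
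\end{abstract}

\section{\textmd{Introduction}}

Generalized complex geometry, introduced by Hitchin [8] and Gualtieri [7], contains symplectic and complex geometry as its two extreme cases. In dimension four these have type zero and type two. The structures of odd type lie between them, and the manifolds which carry one were characterized by Chen and Nie [3].

\begin{thm}[Chen--Nie]
Let $M$ be a compact orientable $4$-manifold. There is a generalized complex structure of odd type on $M$ if and only if there is a transversely holomorphic $2$-foliation on $M$. Moreover, every such foliation is induced by such a structure.
\end{thm}

As in [3], manifolds are smooth and have no boundary, and integrability refers to the Courant bracket twisted by some closed real $3$-form $H$. The theorem gives the following examples. The first family is due to Chen and Nie, and the second to Bailey [2].

\begin{cor}
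A compact orientable $4$-manifold carries a generalized complex structure of odd type if it is a circle bundle over a $3$-manifold with a transversely holomorphic flow, or a surface bundle over a Riemann surface.
\end{cor}

That a structure of constant type induces a foliation goes back to [7], so the substance of Theorem 1.1 is the converse. The only earlier proof we know is the one in [3]. It expresses integrability in terms of an almost bihermitian structure, and solves the resulting equations with Gauduchon's theorem [6] for almost Hermitian metrics. The first step can be shortened by using the integrability criterion of [7] and [2]. The global difficulty is in the second step. It lies inside Gauduchon's theorem, whose usual proof relies on Fredholm theory, elliptic regularity and Hopf's maximum principle. The purpose of this paper is to do without that theorem and those tools.

The construction has two parts. First, in a foliated chart with coordinates $x_1,x_2$ along the leaves and transverse coordinate $z$, integrability is the linear equation $dz\wedge(H-i\,d\omega)=0$, where $\omega$ is an area form along the leaves. For \emph{any} real function $u$ it is solved by $\omega=u\,dx_1\wedge dx_2$ and $H=\star du$, where $\star$ is the Euclidean Hodge star. We may therefore add up such solutions, one cutoff function $u_j\ge 0$ for each chart. The sum $H$ is closed precisely when
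$$\sum_j(\Delta_ju_j)\,dV_j=0,$$
where $\Delta_j$ and $dV_j$ are the Euclidean Laplacian and volume form of the $j$-th chart.

Second, we find such cutoff functions. Cut a probability measure into pieces by a partition of unity, mollify each piece in its own chart, and add the results. This operation has a fixed point. The change made to each piece is the Laplacian of a nonnegative function with compact support, and at the fixed point the changes cancel.

The ingredients of the second part are classical. The fixed point comes from the averaging argument of Krylov and Bogolyubov [10]. Passing from a stationary measure of a Markov chain to a solution of an adjoint Laplace equation is an idea of Khasminskii [9]. Related ideas appear in the theory of harmonic measures of foliations, see Garnett [5] and Alvarez [1]. What we add is the reduction of Theorem 1.1 to the flat Laplacians of an atlas, for which these ideas require only convolution in $\R^4$.

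Section 2 contains the definitions and the local computations. Section 3 constructs the cutoff functions and proves Theorem 1.1.

\section{\textmd{Foliated charts and integrability}}

Let $M$ be a $4$-manifold with tangent bundle $T$. A subscript $\C$ denotes complexification, and $P:T_\C\oplus T^*_\C\to T_\C$ is the projection. For a closed real $3$-form $H$, the pairing and the Courant bracket are
\begin{align*}
\langle X+\xi,Y+\eta\rangle&=\tfrac12\big(\eta(X)+\xi(Y)\big),\\
[X+\xi,Y+\eta]_H&=[X,Y]+\mathcal L_X\eta-\iota_Yd\xi+\iota_Y\iota_XH.
\end{align*}

\begin{defn}
A generalized complex structure on $(M,H)$ is an isotropic subbundle $L\subset T_\C\oplus T^*_\C$ of rank four, with $L\cap\bar L=0$, whose sections are closed under $[\ ,\ ]_H$. Its type at a point is the codimension of $E=P(L)$ in $T_\C$.
\end{defn}

Equivalently, $L$ is the $+i$ eigenbundle of an integrable orthogonal complex structure $\mathcal J$ on $T\oplus T^*$. Since $L=L^\perp$, the annihilator of $E$ is $\Ann E=L\cap T^*_\C$. Hence $\Ann E\cap\Ann\bar E=0$, that is,
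\begin{equation}\label{span}
E+\bar E=T_\C .
\end{equation}
So the type is at most two, and odd type means type one at every point. The kernel of $P\mathcal J$ on $T^*_\C$ is the $\mathcal J$-invariant space $T^*_\C\cap\mathcal JT^*_\C=\Ann E\oplus\Ann\bar E$. Thus the type equals $2-\frac12\dim P\mathcal J(T^*)$, which is the definition used in [3].

\begin{defn}
A transversely holomorphic $2$-foliation on $M$ is given by an atlas of charts $(x_1,x_2,z)$ with values in $\R^2\times\C$, such that on each overlap the coordinate $z'$ of one chart is locally a holomorphic function of the coordinate $z$ of the other. We call these foliated charts.
\end{defn}

By the Cauchy--Riemann equations, the condition on overlaps says exactly that $dz'$ is a multiple of $dz$. In other words, the local bundles $\ker dz\subset T_\C$ fit together. Their real vectors form the tangent bundle $F$ of the leaves. We say that $L$ \emph{induces} the foliation if $P(L)=\ker dz$.

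The following criterion is known, see [7] and [2, Section 3]. We include its proof.

\begin{lem}\label{criterion}
Suppose that $M$ has a transversely holomorphic $2$-foliation. Let $\omega$ be a real $2$-form which is nondegenerate on $F$, and let $H$ be a closed real $3$-form such that, in foliated charts,
\begin{equation}\label{int}
dz\wedge(H-i\,d\omega)=0.
\end{equation}
Then
$$L=\{X-i\,\iota_X\omega+a\,dz \mid X\in\ker dz,\ a\in\C\}$$
is a generalized complex structure of type one on $(M,H)$ which induces the foliation.
\end{lem}

\begin{proof}
The bundle $L$ does not depend on the chart. It is isotropic of rank four, and $P(L)=\ker dz$. The space $L\cap\bar L$ is spanned by its real elements. If $X-i\,\iota_X\omega+a\,dz$ is real, then $X\in F$, and $-i\,\iota_X\omega|_F$ is both real and imaginary. So $X=0$ by nondegeneracy. Then $a\,dz$ is real, which forces $a=0$. Thus $L\cap\bar L=0$.

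Let $X,Y$ be sections of $\ker dz$. Then so is $[X,Y]$. Cartan's formulas give $\mathcal L_X\iota_Y\omega-\iota_Yd\iota_X\omega=\iota_{[X,Y]}\omega+\iota_Y\iota_Xd\omega$, and therefore
\begin{multline*}
[X-i\,\iota_X\omega+a\,dz,\ Y-i\,\iota_Y\omega+b\,dz]_H\\
=[X,Y]-i\,\iota_{[X,Y]}\omega+(Xb-Ya)\,dz+\iota_Y\iota_X(H-i\,d\omega).
\end{multline*}
Contracting \eqref{int} with $X$ and $Y$ shows that the last term is a multiple of $dz$. So the bracket is a section of $L$.
\end{proof}

Equation \eqref{int} is linear in $(\omega,H)$ and does not depend on the foliated chart. In a given chart, write $z=x_3+ix_4$ and $dV=dx_1\wedge dx_2\wedge dx_3\wedge dx_4$. Let $\nabla$ and $\Delta=\partial_1^2+\dots+\partial_4^2$ be the Euclidean gradient and Laplacian.

\begin{lem}\label{local}
For every smooth real function $u$ on a foliated chart, the forms
$$\omega=u\,dx_1\wedge dx_2,\qquad H=\star du=\iota_{\nabla u}dV$$
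satisfy \eqref{int}, and $dH=(\Delta u)\,dV$.
\end{lem}

\begin{proof}
We have $dz\wedge H=dz(\nabla u)\,dV=(\partial_3u+i\,\partial_4u)\,dV$, while
$$dz\wedge d\omega=(dx_3+i\,dx_4)\wedge du\wedge dx_1\wedge dx_2=(\partial_4u-i\,\partial_3u)\,dV.$$
The first expression is $i$ times the second. Also $dH=(\operatorname{div}\nabla u)\,dV$.
\end{proof}

\section{\textmd{Proof of Theorem 1.1}}

We begin with a form of the mean value inequality. Given $\varepsilon>0$, choose a smooth radial function $k\ge0$ on $\R^4$, supported in $|x|\le\varepsilon$, with $k(0)>0$ and $\int k=1$.

\begin{lem}\label{green}
There is an integrable function $G\ge 0$ on $\R^4$, supported in $|x|\le\varepsilon$ and positive for small $x\neq0$, such that
$$\Delta(G*f)=k*f-f\qquad\text{for all } f\in C_c^\infty(\R^4).$$
\end{lem}

\begin{proof}
Let $\Phi(x)=1/(4\pi^2|x|^2)$ be the Newtonian potential, so that $\Delta\Phi=-\delta_0$. Put $G=\Phi-k*\Phi$. Then $\Delta G=k-\delta_0$, which gives the identity.

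Consider the average of $\Phi(x-y)$ over the sphere $|y|=r$. For $|x|>r$ it equals $\Phi(x)$, by the mean value property. On the ball $|x|<r$ it is a radial harmonic function of $x$, so it is constant, equal to its value $1/(4\pi^2r^2)$ at the origin. Since $k$ is radial, it follows that
$$G(x)=\int_{|y|>|x|}\big(\Phi(x)-\Phi(y)\big)\,k(y)\,dy\qquad(x\ne0).$$
Hence $0\le G\le\Phi$, with $G(x)=0$ for $|x|\ge\varepsilon$ and $G(x)>0$ for small $x\ne0$.
\end{proof}

The next proposition is the only global step. It does not involve the foliation.

\begin{prop}\label{cutoff}
Let $M$ be a compact connected oriented $4$-manifold, covered by positively oriented charts $U_1,\dots,U_m$. Then there are nonnegative functions $u_j\in C_c^\infty(U_j)$, with no common zero on $M$, such that
$$\sum_j(\Delta_ju_j)\,dV_j=0.$$
\end{prop}

\begin{proof}
Regard each $U_j$ as an open subset of $\R^4$, and extend compactly supported objects by zero. Take a smooth partition of unity $\{\varphi_j\}$ with $\varphi_j\in C_c^\infty(U_j)$. Choose $\varepsilon$ so that the closed $\varepsilon$-neighborhood of $\operatorname{supp}\varphi_j$ in $\R^4$ lies in $U_j$ for every $j$, and let $k$ and $G$ be as above. For a Borel probability measure $\mu$ on $M$, set
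$$A\mu=\sum_j\big(k*(\varphi_j\mu)\big)\,dV_j,\qquad
\big(k*(\varphi_j\mu)\big)(x)=\int_{U_j}k(x-y)\,\varphi_j(y)\,d\mu(y),$$
where the $j$-th convolution is taken in the $j$-th chart. Then $A\mu$ is a smooth nonnegative $4$-form with integral $\sum_j\int\varphi_j\,d\mu=1$, so it is again a probability measure. The affine map $A$ is weakly continuous, because integrating $h\in C(M)$ against $A\mu$ is the same as integrating the continuous function $\sum_j\varphi_j\cdot(k*h)$ against $\mu$.

Take any probability measure $\nu$, and put $\mu_N=\frac1N\sum_{n=0}^{N-1}A^n\nu$. Then
$$A\mu_N-\mu_N=\tfrac1N(A^N\nu-\nu)\longrightarrow0.$$
As $M$ is compact, a subsequence of $\mu_N$ converges weakly to a probability measure $\mu$, and $\mu=A\mu$. In particular, $\mu$ is a smooth $4$-form.

This form is positive everywhere. Indeed, let $p\in\operatorname{supp}\mu$, and choose $j$ with $\varphi_j(p)>0$. Since $k(p-y)\varphi_j(y)>0$ for $y$ near $p$, the $j$-th term of $A\mu$ is positive at $p$. Hence so is $\mu$. The nonempty closed set $\operatorname{supp}\mu$ therefore equals the open set $\{\mu>0\}$, and so it is all of $M$.

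Now write $\varphi_j\mu=f_j\,dV_j$ and put $u_j=G*f_j$. This function is smooth, nonnegative and compactly supported in $U_j$. It is positive wherever $f_j$ is, that is, wherever $\varphi_j$ is. So the $u_j$ have no common zero. By Lemma \ref{green},
\[
\sum_j(\Delta_ju_j)\,dV_j=\sum_j(k*f_j-f_j)\,dV_j=A\mu-\mu=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Let $L$ be a generalized complex structure of odd type. Then $E=P(L)$ is a subbundle of rank three. It is involutive, because $P$ takes Courant brackets to Lie brackets. By \eqref{span}, $E\cap\bar E$ is the complexification of an involutive real plane field. The Frobenius theorem gives a coordinate box $(x_1,x_2,s,t)$ about each point in which this plane field is spanned by $\partial_1,\partial_2$. The line $\Ann E$ lies in the span of $ds$ and $dt$ and differs from its conjugate. So it is spanned by a form
$$\theta=ds+\tau\,dt,\qquad\operatorname{Im}\tau\ne0.$$
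For $l=1,2$, involutivity gives $0=\theta([\partial_l,\,\tau\partial_s-\partial_t])=\partial_l\tau$. Thus $\theta$ is a form in the variables $s,t$ alone.

We now use the classical existence of isothermal coordinates [4]: a smooth complex $1$-form $\theta$ on a surface with $\theta\wedge\bar\theta\ne0$ is locally a nonzero multiple of $dz$, for some smooth complex coordinate $z$. The resulting charts $(x_1,x_2,z)$ all satisfy $\ker dz=E$. They therefore define a transversely holomorphic $2$-foliation, and $L$ induces it.

Conversely, suppose that such a foliation is given. We may assume that $M$ is connected. Orient $M$ and cover it by finitely many connected foliated charts $U_j$. Replacing $x_1$ by $-x_1$ where necessary, we make them positively oriented. On an overlap we have $dz'=c\,dz$ and $dx_1'\wedge dx_2'|_F=\lambda\,dx_1\wedge dx_2|_F$. Then $dV'=\lambda|c|^2dV$, so $\lambda>0$. Thus the forms $dx_1\wedge dx_2$ of all the charts define the same orientation of $F$. In particular, the orientability of the foliation, assumed in [3], is automatic.

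Take the functions $u_j$ of Proposition \ref{cutoff}. Writing $x_1^j,x_2^j$ and $\star_j$ for the leaf coordinates and the Euclidean star of $U_j$, set
$$\omega=\sum_ju_j\,dx_1^j\wedge dx_2^j,\qquad H=\sum_j\star_j\,du_j.$$
The form $\omega$ is positive on $F$, since the $u_j$ are nonnegative and have no common zero. By Lemma \ref{local} and linearity, $(\omega,H)$ satisfies \eqref{int}, and $dH=\sum_j(\Delta_ju_j)\,dV_j=0$. Lemma \ref{criterion} now gives a generalized complex structure of type one which induces the foliation.
\end{proof}

\begin{proof}[Proof of Corollary 1.2]
In both cases the base is covered by open sets with submersions to $\C$ which differ by holomorphic maps. Their pullbacks are submersions on the total space with the same property. They extend locally to foliated charts, so Theorem 1.1 applies.
\end{proof}

\noindent\emph{Remark}: Gauduchon's theorem finds a solution inside a prescribed conformal class, so it has to solve one prescribed elliptic equation with variable coefficients. Theorem 1.1 prescribes no conformal class. We have used this freedom to take one unknown function in each chart, and this is why only the Laplacian of $\R^4$ appears.

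\end{document}
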